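# Tails for all dispersive solutions of the spherically symmetric Einstein-Yang-Mills system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of all dispersive, spherically symmetric, purely magnetic SU(2) Einstein-Yang-Mills solutions with compactly supported data, without any smallness or genericity assumption. Unless the solution is flat, it has a tail given by a convergent series, with exponents exactly $-4-k$ at timelike infinity $i^+$ and $-2-k$ at future null infinity $\mathscr I^+$, for some integer $k\ge0$. Every $k$ occurs, and $k=0$ on an open dense set of dispersive data.

## 1. Introduction

In flat space a linear wave with compactly supported data leaves nothing behind. Curvature and self-interaction spoil this property, and an observer then sees a signal that fades as an inverse power of time [1]. The power is usually found by identifying the first term of an expansion that has no reason to vanish. Whether it vanishes for given data, and whether all terms can vanish together, are separate questions.

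For Yang-Mills fields on Minkowski space, Christodoulou's conformal method gives a $t^{-4}$ upper bound [2]. Bizoń, Chmaj and Rostworowski [3] computed the amplitude in formal third-order perturbation theory, and Zenginoğlu [4] observed the exponent $-2$ on $\mathscr I^+$ of Schwarzschild spacetime. Pürrer and Aichelburg [5] found the same exponents numerically for the coupled system, as did Rinne and Moncrief [6]. It was left open in [5] how the tail caused by the back reaction on the metric decays.

On the rigorous side, Friedrich [7] showed, without symmetry, that small hyperboloidal data develop a regular point $i^+$, which yields upper bounds. Luk and Oh [8] obtained sharp rates for large dispersive solutions of the Einstein-scalar field system. More recently, Luk and Oh [9] and Gajic and Kehrberger [10] derived tails for wide classes of wave equations from assumed weak decay. Rostworowski [11] has studied the relaxation of gravitational waves to flat space by perturbation theory and numerics. The lower bounds in [8–10] require that some quantity on $\mathscr I^+$ be nonzero, so they say nothing about solutions for which all such quantities vanish.

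We show that for the system of [5] no such solutions exist apart from flat space. To our knowledge, no result of this kind is known for a nonlinear Einstein-matter system. We also prove that the tail expansion converges, that the exponents of [5] are generic among dispersive solutions of any size, and that every faster integer rate occurs. As in [5], we consider only evolutions that do not form black holes.

First we write the equations in a form that is regular at the centre, at $\mathscr I^+$ and at $i^+$. Second, we prove decay and continue the solution to complex radius. Finally, we state and prove the classification of tails. The main step shows that the radiation of a tail-free solution would have to switch off according to a cubic differential equation, and that this equation does not allow it.

## 2. Model

We use the magnetic ansatz, units and Bondi-like coordinates of [5]. The metric is
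$$ds^2=-EW\,du^2-2E\,du\,dr+r^2d\Omega^2,$$
where $E=e^{2\beta}$ and $W=V/r$ in the notation of that paper. For the Yang-Mills field $w$ put $\varphi=w-1$, $q=w_r$ and $G=w^2-1$. The field equations are
$$2q_u=(Wq)_r-\frac{EwG}{r^2},\tag{1}$$
$$E_r=\frac{2Eq^2}{r},\qquad (rW)_r=E\Big(1-\frac{G^2}{r^2}\Big).\tag{2}$$
At the centre $\varphi=O(r^2)$ and $E=W=1$, so $u$ is proper time there.

Define the mass $m$ by $W=E(1-\mu)$, $\mu=2m/r$, and put $\kappa=\mu-G^2/r^2$. Then
$$m_r=(1-\mu)q^2+\frac{G^2}{2r^2},\qquad (2Em)_r=E\Big(2q^2+\frac{G^2}{r^2}\Big),\qquad W_r=\frac{E\kappa}{r}.\tag{3}$$
Moreover
$$Em_u=2w_u(Wq-w_u),\tag{4}$$
because both sides vanish at $r=0$ and have the same $r$-derivative. Hence the Bondi mass $M(u)=m(u,\infty)$ is nonincreasing and nonnegative. It vanishes only if $w\equiv1$ on the cone $u=\mathrm{const}$.

We prescribe smooth data on the cone $u=1$, with $\varphi=O(r^2)$ at the centre and $\varphi=0$ for large $r$. A solution is called *dispersive* if it exists for all $u\ge1$ and $\sup_r 2m/r\to0$ as $u\to\infty$. No rate is assumed.

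Let $h=q_r+2q/r$. Applying $r^{-2}\partial_r r^2$ to (1) gives
$$2h_u-Wh_r=2W_rh+\Big(W_{rr}-\frac{2W_r}{r}+\frac{2(W-E)-3EG}{r^2}\Big)q-\frac{E_rwG}{r^2}.\tag{5}$$
For solutions regular at the centre, (5) is equivalent to (1).

To compactify, put
$$v=u+2r,\qquad \tau=\frac1u,\qquad \sigma=\frac1v,\qquad \rho=\frac{\tau-\sigma}{2}=\frac{r}{uv}.$$
The centre is $\rho=0$, null infinity is $\sigma=0$, and $i^+$ is $\tau=\rho=0$. Define
$$Q=w_\rho,\qquad H=Q_\rho+\frac{2Q}{\rho}=v^4h,\qquad \omega=\frac{W-1}{\tau^2},\qquad \hat W=1+\sigma^2\omega.$$
Equation (1) says that $\Box w=wG$ for the two-metric $-Er^{-2}(W du^2+2\,du\,dr)$. This metric keeps its form under $(u,r,W)\to(-\tau,\rho,\hat W)$. Therefore so do (1) and (5), with $(q,h)\to(Q,H)$. The constraints become
$$E_\rho=\frac{2\tau\sigma^3EQ^2}{\rho},\qquad \omega_\rho=\frac1{\rho^2}\int_0^\rho E\Big(2\sigma^2Q^2+\frac{\tau^2G^2}{\rho^2}\Big)d\rho-\frac{\tau\sigma EG^2}{\rho^3},\tag{6}$$
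and the field is recovered from
$$Q=\frac1{\rho^{2}}\int_0^\rho\rho^2H\,d\rho,\qquad \varphi=\rho^2\int_0^1\xi(1-\xi)H(\tau,\xi\rho)\,d\xi.\tag{7}$$

Write $\langle f\rangle_j=\rho^{-j-1}\int_0^\rho\rho^jf\,d\rho$. Call a quantity *regular* if it is built from $\tau$, $\rho$ and $Q/\rho=\langle H\rangle_2$ by finitely many sums, products, entire functions and such averages. By (6) and (7), the quantities $\varphi/\rho^2$, $(E-1)/\rho^2$, $E_\rho/\rho$, $\omega/\rho^2$, $\omega_\rho/\rho$ and $\omega_{\rho\rho}$ are regular. Thus (5) takes the form
$$-2H_\tau-\hat WH_\rho=\rho\,(2PH+S),\qquad \hat W_\rho=\rho P,\tag{8}$$
where $P$ and $S$ are regular and at least quadratic in $H$.

Near $\mathscr I^+$ we use Bondi time $t$, defined by $dt=E(u,\infty)\,du$, and denote $d/dt$ by a dot. When $t$ is used, $E$ and $W$ are divided by $E(u,\infty)$. Equations (1)–(5) are then unchanged, while $E=1+O(r^{-4})$ and $W=1-2M/r+O(r^{-2})$. Expanding $\varphi\sim\sum_j\psi_j(t)r^{-j}$, we obtain from (1) and (4)
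$$2\dot\psi_1=2\psi_0+3\psi_0^2+\psi_0^3,\qquad 4\dot\psi_2=(6\psi_0+3\psi_0^2)\psi_1,\qquad \dot M=-2\dot\psi_0^2,\tag{9}$$
$$6\dot\psi_3=6M\psi_1+3(1+\psi_0)\psi_1^2+(6\psi_0+3\psi_0^2-4)\psi_2.\tag{10}$$
The value of $H$ on $\mathscr I^+$ is $32\psi_2$. This is the Newman-Penrose quantity [12], which is known not to be conserved for non-Abelian fields [13].

## 3. Estimates

### 3.1. The evolution as an ordinary differential equation

We integrate along ingoing rays, as Christodoulou did for the scalar field [14]. Label the rays $d\rho/d\tau=\hat W/2$ by the initial value $y\in[-\frac12,0]$ of $\rho-\frac12$. The ray $y=0$ is $\mathscr I^+$. With $\lambda=\partial\rho/\partial y$, equation (8) gives
$$\frac{dH}{d\tau}=-\rho\Big(PH+\frac S2\Big),\qquad \frac{d\lambda}{d\tau}=\frac12\rho P\lambda.\tag{11}$$
As time variable take the label $z$ of the ray that is currently at the centre. Then
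$$\rho=\int_z^y\lambda\,dy,\qquad \tau=2\int_z^0\lambda\,dy,\qquad \frac{d\tau}{dz}=-2\lambda(z,z).$$
So $X=(H,\lambda)$ obeys a closed equation $\partial_zX=\mathcal N(z,X)$ on the triangle $-\frac12\le z\le y\le0$.

The right-hand side vanishes at $y=z$, and we set it to zero for $y<z$. Averages are bounded operators in the supremum norm. Hence $\mathcal N$ is continuous in $z$ and real-analytic in $X$ on the subset $\lambda>0$ of $C([-\frac12,0])^2$. This gives local existence, uniqueness and analytic dependence on the data, which we norm by $\sup|H|$.

Writing each average as an integral of values at $z+\xi(y-z)$, $0\le\xi\le1$, one sees that the differentiated equations are linear in the highest derivative. Smooth data, possibly depending smoothly on parameters, therefore give smooth solutions as long as $X$ exists.

If $H$ stays bounded, then so do $P$, $S$ and $\log\lambda$. In that case $X$ extends to $z=0$, which is $i^+$.

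### 3.2. Decay

**Lemma 1.** *A solution is dispersive if and only if $X$ extends to $z=0$. In particular, the dispersive data form an open set that contains all small data.*

*Proof.* If $H$ is bounded, then (3) and (7) give $\mu=O(u^{-6})$. Conversely, let the solution be dispersive. We consider only late times $u\ge u_*$, when $\mu$ is small, and show that $H$ is bounded.

We start with $r^p$-weighted estimates in the manner of [15]. Let $I_p=\int_0^\infty r^pq^2dr$ for $p=1,2$. Multiply (1) by $r^pq$ and use (2) and (3). The terms in $q^2G^2$ cancel, leaving
$$\frac{dI_p}{du}=-\int_0^\infty Er^{p-1}\Big[\frac{p-(p+1)\mu}{2}q^2+\frac{2-p}{4}\frac{G^2}{r^2}\Big]dr-\frac14Er^{p-2}G^2\Big|_{r=\infty}.$$
Since $E\ge1$, it follows that $I_2$ is bounded and that $I_1$ is integrable and nonincreasing. Hence $I_1\le C/u$. The case $p=1$ then gives $\int_u^\infty M\,du\le C/u$, so $M\le Cu^{-2}$.

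For $r\le u$ we use $\varphi^2\le r\int_0^rq^2\le Crm$. For $r\ge u$ we use $|\varphi(u,r)-\varphi(u,u)|^2\le I_2/u$. Together these yield
$$|G|\le Cu^{-1/2}(r/v)^{1/2},\qquad |\kappa|\le C\mu.\tag{12}$$

Next put $g=h-2q^3/r$ and $D=\partial_u-\frac12W\partial_r$. From (1)–(3) and (5),
$$Dg=\frac{E\kappa}{r}g-\frac{3E}{2r^2}(G+2\kappa)q,\qquad q=\frac{E}{r^2}\int_0^r\frac{r^2g}{E}\,dr.\tag{13}$$
For $r'<r$, equation (3) and an integration by parts give
$$\frac{E(r)}{E(r')}\le\exp\Big(C\int_{r'}^r\frac{m_r}{r}\,dr\Big)\le C\Big(\frac r{r'}\Big)^{1/2}.$$
Let $N$ be the supremum of $r^{1/2}|g|$ over a bounded time interval starting at $u_*$. Then $|q|\le CNr^{1/2}$. Along an ingoing ray, (13) gives $|dg/dr|\le C\sup(\mu+|G|)\,Nr^{-3/2}$. We integrate from $u_*$, where the ray has larger radius. If $u_*$ is large, the result is $N\le2\sup_r r^{1/2}|g(u_*,r)|$.

Thus $|q|\le Cr^{1/2}$ at all late times, and $\mu\le C\min(r,u^{-2}r^{-1})$. Splitting $\log E=2\int q^2dr/r$ at $r=1/u$ shows that $|E-1|+|W-1|\le C/u$. Since $Dv=1-W$, the function $v$ varies by at most a bounded factor along each ray.

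Finally, let $N_1$ be the supremum of $v^4|g|$ over a bounded interval starting at a later time $u_{**}$. By (13),
$$|q|\le \frac{CN_1r}{uv^3},\qquad v^4|Dg|\le CN_1\frac{(\mu+|G|)v}{ur}.$$
Where $r\ge u$, the last fraction is $O(u^{-3/2})$. Where $r\le u$, it is at most $C\min(1,u^{-2}r^{-2})+Cu^{-1}r^{-1/2}$, and there $u\simeq v$ and $du\simeq|dr|$ along the ray. Its integral along any ray is therefore $O(u_{**}^{-1/2})$. For large $u_{**}$ this bounds $N_1$ independently of the interval. So $H=v^4(g+2q^3/r)$ is bounded. ∎

From now on all solutions are dispersive.

### 3.3. Complex radius

**Lemma 2.** *Let $\gamma$ be an ingoing ray, possibly $\mathscr I^+$, that reaches the centre at $\tau_\gamma$. Suppose that on some cone $\tau_a>\tau_\gamma$ the function $H$ vanishes on a closed interval meeting $\gamma$. Relabel the rays by the value $\eta$ of $\rho-\rho_\gamma$ on that cone. Then there are $c,C>0$ such that, whenever $0<\epsilon\le c(\tau-\tau_\gamma)$, the restriction of $X(\tau,\cdot)$ to the rays through the interval extends holomorphically to $|\eta|\le\epsilon$. There it differs from its value on $\gamma$ by at most $C\epsilon$.*

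*In particular, $H$ and $\varphi/\rho^2$ extend as uniformly bounded holomorphic functions of $\rho$ to a disc about $\rho_\gamma$ of radius comparable to $\tau-\tau_\gamma$.*

*Proof.* We solve (11), in either time direction, for functions continuous on $|\eta|\le\epsilon$ and holomorphic inside, with $X=(0,1)$ at $\tau_a$. Here $\rho=\rho_\gamma+\int_0^\eta\lambda$. An integral from the centre means the known real integral up to $\gamma$, plus an integral along a radius of the disc.

Note that $\rho_\gamma\simeq\tau-\tau_\gamma$. While $X$ is bounded and $\epsilon/\rho_\gamma$ is small, the equation is Lipschitz, and each regular quantity differs from its value on $\gamma$ by $O(\epsilon/\rho_\gamma)$. So $\rho P$ and $\rho S$ differ from their values on $\gamma$ by $O(\epsilon)$. Gronwall's inequality gives $|X-X_\gamma|\le C\epsilon$, and for small $c$ the solution exists on the required time interval.

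By uniqueness it agrees with the real solution on the rays through the interval. Since $\lambda$ is close to a positive constant, $\eta\mapsto\rho$ is univalent. ∎

Applied to $\mathscr I^+$ and the initial cone, Lemma 2 shows that $\sum_j\psi_j(t)r^{-j}$ converges for large $|r|$. We regard its sum as a function of the complex variable $\zeta=t+2r$.

**Lemma 3.** *There is an absolute constant $n$ with the following property. Let $0<\delta\le\frac12$ and $\epsilon\le\delta^n$. Let $I$ be an interval of Bondi time and $t_a$ either of its end points. Let $B$ be a closed disc of radius $R\le1$ in the $\zeta$-plane that contains the $\delta$-neighbourhood of $I$. Suppose that $|\psi_0|,|\psi_1|,M\le\epsilon$ on $I$, and that $\varphi(t_a,\cdot)$ continues holomorphically to the exterior of $B$ with $|\varphi|\le\epsilon$.*

*Then, for all $t\in I$, $\varphi(t,\cdot)$ continues to the exterior of the concentric disc of radius $R+\delta$, with $|\varphi|\le\epsilon\delta^{-n}$.*

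*Proof.* Treat $\psi_0$, $\psi_1$ and $M$ as given, and express the fields through $h$ by
$$r^2q=-\psi_1-\int_r^\infty r^2h\,dr,\qquad \varphi=\psi_0-\int_r^\infty q\,dr,$$
$$\log E=-2\int_r^\infty\frac{q^2}{r}dr,\qquad rW=r-2M-\int_r^\infty\Big(E-1-\frac{EG^2}{r^2}\Big)dr.$$
The integrals run radially away from the centre $\zeta_0$ of $B$. At fixed $\zeta$, equation (5) reads $2\partial_th=(W-1)h_r+\dots$. Every term on the right is $O(r^{-4})$ and at least quadratic in $(h,\psi_0,\psi_1,M)$. Only the displayed term loses a derivative.

For $0<\eta\le1$ let $\|h\|_\eta$ be the supremum of $|\zeta-\zeta_0|^4|h|$ over $|\zeta-\zeta_0|>R+\delta(1+\eta)/2$. In this region $|r|\ge\delta/2$. Hence all the operations above are bounded by fixed powers of $1/\delta$, and Cauchy's estimate gives $\|h(t_a)\|_\eta\le\epsilon_1:=\epsilon\delta^{-p}$ with $p$ absolute.

Put $f=(h-h(t_a))/\epsilon_1$. Then $\dot f=\epsilon\delta^{-p'}\mathcal F(t,f)$ with $p'$ absolute. Here $\mathcal F$ is continuous in $t$ and satisfies, on the unit ball and for $\eta<\eta'$,
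$$\|\mathcal F(t,f)-\mathcal F(t,\tilde f)\|_{\eta'}\le\frac{\|f-\tilde f\|_\eta}{\eta'-\eta},\qquad \|\mathcal F(t,0)\|_\eta\le\frac1\eta.$$
Nishida's abstract Cauchy-Kovalevskaya theorem [16] states that, under these conditions, $\dot f=\mathcal F$ with zero data has a solution with $\|f\|_\eta<1$ for a time $c\eta$, where $c$ is absolute. Our equation can thus be solved for a time $c\eta\delta^{p'}/\epsilon$. For large $n$ this covers $I$ and gives the stated bound.

In powers of $1/r$, equation (5) expresses each $\dot\psi_j$, $j\ge2$, through $M$ and $\psi_0,\dots,\psi_{j-1}$. So the constructed function has the same Taylor series at infinity as the given solution. ∎

## 4. Results

**Theorem.** *Consider a dispersive solution with data $w\not\equiv1$.*

*(i) There is a function $\Phi$, holomorphic near the origin of $\mathbb C^2$, such that for all large $u$ and all $r\ge0$*
$$w-1=\frac{r^2}{u^2v^2}\,\Phi\Big(\frac1u,\frac1v\Big),\qquad v=u+2r.$$

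*(ii) $\Phi$ does not vanish identically. There are an integer $k\ge0$ and a constant $c_k\ne0$ such that, uniformly in $r$,*
$$w-1=\frac{r^2}{u^2v^2}\Big[c_k\int_0^1\xi(1-\xi)\Big(\frac{1-\xi}{u}+\frac\xi v\Big)^kd\xi+O(u^{-k-1})\Big].\tag{14}$$
*In particular,*
$$w-1\sim\frac{c_k}{6}\,r^2u^{-4-k}\ \text{ at fixed } r>0,\qquad w-1\sim\frac{c_k}{4(k+2)(k+3)}\,u^{-2-k}\ \text{ on }\mathscr I^+.$$

*(iii) We have $k=0$ exactly when*
$$c_0=-24\int\psi_0^2(2+\psi_0)\,\psi_1\,dt\tag{15}$$
*is nonzero. If $c_0=0$, then*
$$c_1=192\int M\psi_1\,dt+32\int\big[3(1+\psi_0)\psi_1^2+(6\psi_0+3\psi_0^2-4)\psi_2\big]dt.\tag{16}$$

*Moreover, $k=0$ on an open dense subset of the dispersive data, and every $k\ge0$ occurs for arbitrarily small data.*

### 4.1. The expansion at timelike infinity

Apply Lemma 2 to $\mathscr I^+$ and the initial cone. There is $L>1$ such that, for every small $\epsilon$, $X(-L\epsilon,\cdot)$ extends holomorphically to the disc $\Delta=\{|y|\le\epsilon\}$. On $\Sigma=[-L\epsilon,-\epsilon]\cup\Delta$ this function differs from the constant $X(0,0)$ by $o(1)$ as $\epsilon\to0$.

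We continue to solve $\partial_zX=\mathcal N$ among functions continuous on $\Sigma$ and holomorphic inside $\Delta$. For $z\le-\epsilon$, integrals from $z$ to $y\in\Delta$ run along the real axis to $-\epsilon$ and then along a chord. For $z\in\Delta$ we keep only the disc and integrate along chords.

These paths have length at most $\sqrt2|y-z|$, and $\lambda$ is nearly constant, so $|\rho|\simeq|y-z|$. Hence $\mathcal N$ is bounded and Lipschitz with constants independent of $\epsilon$. It is also holomorphic in $z$ inside $\Delta$. Since the time needed is $O(\epsilon)$, Picard iteration gives a solution holomorphic in $(z,y)$ near the origin.

By uniqueness it extends the real solution. The map $(z,y)\mapsto(\tau,\rho)$ is locally biholomorphic, so $H$ is holomorphic in $(\tau,\rho)$. Now (i) follows from (7).

Let $c_j$ be the coefficient of $\tau^0\sigma^j$ in the Taylor series of $H$ in $(\tau,\sigma)$. Suppose that $H$ vanishes at $i^+$ to finite order $k$. The nonlinear terms in (8) then vanish to order at least $2k+1$. So the leading homogeneous part of $H$ is annihilated by $2\partial_\tau+\partial_\rho$, and it must equal $c_k\sigma^k$. Inserting this into (7) gives (14).

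For (iii), note that $c_0=32\lim\psi_2$. All $\psi_j$ vanish initially, and $\psi_1=O(1/u)$. By (9),
$$4\dot\psi_2=6\psi_1\dot\psi_1-3\psi_0^2(2+\psi_0)\psi_1,$$
and integration gives (15). Similarly $c_1=\lim(128u\psi_2+192\psi_3)$. If $c_0=0$, then $\psi_2=O(u^{-2})$, and (10) gives (16).

### 4.2. The tail cannot vanish

Suppose that $\Phi\equiv0$. Then $w\equiv1$ on all late cones. Shift Bondi time so that the first such cone is $t=0$. It is not the initial cone. For $t<0$ we have $M>0$, while $M$ and all $\psi_j$ vanish to infinite order at $t=0$. Put
$$a=\psi_1,\qquad A(t)=\max_{[t,0]}|a|.$$
Then $A(t)>0$ for $t<0$, since otherwise (9) would give $\psi_0=0$ and $M=0$ on $[t,0]$.

Let $\mathcal O_p$ be the class of smooth functions $f$ that vanish to infinite order at $t=0$ and satisfy $\max_{[t,0]}|f|\le C_\eta A(t)^{p-\eta}$ for every $\eta>0$. Extend such an $f$ by zero to $t>0$. The Landau-Kolmogorov inequality on a half-line,
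$$\|f^{(j)}\|_\infty\le C\|f\|_\infty^{1-j/N}\|f^{(N)}\|_\infty^{j/N},$$
shows that $\mathcal O_p$ is closed under differentiation. It is also closed under integration from $0$, and orders add in products. By (9), $\psi_0\in\mathcal O_1$ and $M\in\mathcal O_2$.

Let $\theta=1/(60n)$, with $n$ from Lemma 3, and put $\ell_*=A^\theta$. We shall prove that, for $t$ near $0$ and all $j$,
$$|\psi_j(t)|\le(6\ell_*(t))^j.\tag{17}$$
The idea is that singularities in complex $r$ travel along ingoing rays. Solving backwards from $t=0$ confines them near the positive real axis, and solving forwards from the data confines them near the negative real axis. So they must lie near $r=0$.

**Step 1: analyticity across the last ray.** Let $\gamma$ be the ray that reaches the centre at $t=0$. Apply Lemma 2 to each ray outside $\gamma$, with $t=0$ as the reference cone. It shows that on every earlier cone $H$ is real-analytic outside $\gamma$, up to and including $\mathscr I^+$.

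The initial $H$ vanishes near $\mathscr I^+$, so it vanishes everywhere outside $\gamma$. Hence Lemma 2 applies to $\gamma$ itself, with the initial cone as reference. At time $t=-s$ the ray $\gamma$ is at $\zeta=o(s)$. So there is $\nu\in(0,1)$ such that, for small $s$, $\varphi(-s,\cdot)$ continues from the outer side of $\gamma$ to $|\zeta|\le\nu s$, with $|\varphi|\le1$.

**Step 2: three continuation rules.** Fix $t<0$ near $0$ and a small $\ell\ge\ell_*(t)$, and put $\delta=\ell^3$. On $[t,0]$ we have $|\psi_0|,|a|,M\le A(t)^{1/2}\le\delta^{10n}$. Call the pair $(t,\ell)$ *good* if $\varphi(t,\cdot)$ continues to $|\zeta-t|>\ell$ with $|\varphi|\le1$.

(a) For $t'\in[t,0]$, $\varphi(t',\cdot)$ continues with $|\varphi|\le\delta^{9n}$ outside the disc $B(t')$ with diameter $[t'-2\delta,2\delta]$. This is Lemma 3, applied backwards from $t=0$.

(b) Let a holomorphic function be bounded by $1$ in a disc and by $\delta^{9n}$ on a third of its boundary. Then it is bounded by $\delta^n$ on the concentric disc of half the radius. Indeed, the logarithm of its modulus is subharmonic, and the normalized Poisson kernel is at least $\frac13$ there. By inversion, the same rule applies to exteriors of discs.

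(c) Let $t<t'<0$. Let $B$ be a disc with real centre, radius at most $1$ and right end $t'+\delta$, containing the $\delta$-neighbourhood of $[t,t']$. If $\varphi(t,\cdot)$ continues outside $B$ with $|\varphi|\le\delta^n$, then $(t',\ell/2)$ is good.

To see (c), apply Lemma 3 forwards. It continues $\varphi(t',\cdot)$, with $|\varphi|\le1$, outside a disc with right end $t'+2\delta$. This continuation agrees with the one in (a), because the complement of a union of two discs is connected. The intersection of the two discs lies in $|\zeta-t'|\le4\sqrt\delta\le\ell/2$.

**Step 3: a first good pair.** Take $t=-s$ and $\ell=\ell_*(-s)$. Then $\ell=o(s)$, because $a$ vanishes to infinite order. The continuations in Step 1 and in (a) agree on a real interval, hence on their connected overlap. By (b), $|\varphi|\le\delta^n$ on $|\zeta|\le\nu s/2$.

Points of $B(-s)$ satisfy $|\zeta|^2+s\operatorname{Re}\zeta\le2s\delta+4\delta^2$. So those with $|\zeta|\ge\nu s/2$ have $\operatorname{Re}\zeta\le-\nu^2s/5$ and $|\zeta|\le2s$. For small $s$ they lie in the disc of radius $1$ with right end $t_0+\delta$, where $t_0=-\nu^2s/10$. By (c), $(t_0,\ell_0)$ is good with $\ell_0=\ell$. Moreover $\ell_*(t_0)\le\ell_0\le|t_0|/10$.

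**Step 4: iteration.** Suppose that $(t,\ell)$ is good and $\ell_*(t)\le\ell\le|t|/10$. The left third of the circle $|\zeta-t|=\ell$ lies outside $B(t)$. By (a) and (b), $|\varphi(t,\cdot)|\le\delta^n$ for $|\zeta-t|\ge2\ell$.

Apply (c) with $t'=t+3\ell$ and the disc with diameter $[t-2\ell,t'+\delta]$. It shows that $(t+3\ell,\ell/2)$ is good. Lemma 3 also shows that $(t'',6\ell)$ is good for all $t''\in[t,t']$.

We may therefore iterate with
$$t_{i+1}=t_i+3\ell_i,\qquad \ell_{i+1}=\max\big(\ell_i/2,\ \ell_*(t_{i+1})\big),$$
which preserves $\ell_i\le|t_i|/10$. Since $\ell_*>0$ for $t<0$, we have $t_i\to0$. Halving alone would advance the time by at most $6\ell_0<|t_0|$, so $\ell_i=\ell_*(t_i)$ for some $i$.

Because $\dot a\in\mathcal O_1$, the Lipschitz constant of $\ell_*$ tends to zero as $t\to0$, and we may assume that it is below $\frac16$. Then $\ell_i=\ell_*(t_i)$ for all later $i$, and $\ell_i\le2\ell_*$ on $[t_i,t_{i+1}]$. Thus $(t,12\ell_*(t))$ is good for all $t$ near $0$. As $\zeta-t=2r$, Cauchy's estimate gives (17).

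**Step 5: the contradiction.** By (17), $\psi_j\in\mathcal O_4$ for all large $j$. The recursion for the $\psi_j$ can now be solved downwards. We do this in the appendix, with the result
$$Ma-\frac8{35}\big(2a^2\dddot a-2a\dot a\ddot a-3\dot a^3\big)-\frac25a^2\dot a-\int_t^0a\dot a^2dt\ \in\ \mathcal O_4.\tag{18}$$
By (9), $M-2\int_t^0\ddot a^2dt\in\mathcal O_3$. In the variable $s=-t$, the function $a$ therefore has all the properties listed in Lemma 4 of the appendix. That lemma shows that no such function exists. This proves (ii).

### 4.3. The generic exponent

The coefficient $c_0=H(i^+)$ is analytic in the data, so $c_0\ne0$ is an open condition. For density, we perturb given dispersive data by a distant pulse.

Fix $b\in C_c^\infty(\frac12,1)$ with $\int bb'^2\ne0$. For small $\alpha>0$ put $\delta=\alpha^5$, and add
$$\alpha\Big(b'(\delta v)-\frac{b(\delta v)}{\delta r}\Big)$$
to the initial $w$. This adds $H_*(\sigma)=4\alpha\delta^2v^4b'''(\delta v)$ to $H$. We have $|H_*|\le K\alpha\delta^{-2}$ with $K$ fixed, and $H_*$ is supported in $\delta\le\sigma\le2\delta$.

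Consider the strip swept out by the rays that start in $\sigma\le3\delta$. Elsewhere the solution is unchanged. Assume for the moment that $|H|\le2K\alpha\delta^{-2}$ and $|\lambda-1|\le\frac14$ in the strip. There we then have $\sigma\le4\delta$ and $d:=\tau+\delta\simeq\rho+\delta$. By (7), with constants independent of $\alpha$,
$$|Q|\le C\rho\Big(1+\frac{\alpha}{\delta d}\Big),\qquad |G|\le C\rho^2\Big(1+\frac{\alpha}{d^2}\Big).$$
Inserting these into (6) gives $E_\rho=O(\rho)$, $\omega_\rho=O(\rho/d^2)$ and $\omega_{\rho\rho}=O(d^{-2})$. Hence $\hat W_\rho=O(\delta)$, while $(\hat W-E)/\rho^2$, $\hat W_\rho/\rho$ and $\hat W_{\rho\rho}$ are bounded. The compactified form of (5) now gives, along rays,
$$\Big|\frac{d\lambda}{d\tau}\Big|\le C\delta,\qquad \Big|\frac{dH}{d\tau}\Big|\le\frac C\delta+\frac{C|GQ|}{\rho^2}\le\frac C\delta+\frac{C\alpha^2}{\delta d^2}.$$
So $\lambda$ changes by $O(\delta)$ and $H$ by $O(\alpha^2\delta^{-2})$. For small $\alpha$ this improves the assumed bounds, and the perturbed solution is dispersive. The same argument applies to any fraction of the perturbation.

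We have shown that
$$H=H_*(\sigma)+O(1)+O(\alpha^2\delta^{-2})\,\mathbf 1_{\sigma\le4\delta}.$$
By (7), $\psi_0=\tau^{-1}\int\rho\sigma H\,d\rho$ and $\psi_1=-\tau^{-2}\int\rho^2H\,d\rho$, with integrals over the whole cone. With $x=\delta u$ this gives
$$\psi_0=\alpha b'(x)+O\Big(\frac{\alpha^2}{(1+x)^2}+\frac1{u^2}\Big),\qquad \delta\psi_1=\alpha b(x)+O\Big(\frac{\alpha^2}{1+x}\Big).$$
Also $dt/du=1+O(u^{-2})$. So (15) yields
$$\delta^2c_0=-48\alpha^3\int bb'^2+O(\alpha^4),$$
which is nonzero for small $\alpha$.

Thus $c_0$ is analytic, and not identically zero, on the segment from the original to the perturbed data. It has only finitely many zeros there, which proves density.

### 4.4. Every exponent occurs

Take the data $\varphi=\epsilon\,(b'(v)-b(v)/r)$ with $b\in C_c^\infty(1,\infty)$. The linearized solution is $\epsilon\,[b'(u)+b'(v)+(b(u)-b(v))/r]$. On bounded time intervals,
$$t=u+O(\epsilon^2),\qquad \psi_1=\epsilon b+O(\epsilon^2),\qquad M=2\epsilon^2\int_u^\infty b''^2+O(\epsilon^3).$$
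The recursion (A1) of the appendix therefore holds up to $O(\epsilon^4)$. It says that the series $\tilde h=\sum_{j\ge2}j(j-1)\chi_jr^{-j-2}$ satisfies $(2\partial_t-\partial_r)\tilde h=\sum_j jR_jr^{-j-3}$ to this order.

After the support of $b$, we have $\tilde h=h+O(\epsilon^4)$. Integrating at fixed $v$, and using the smooth dependence on $\epsilon$ up to $i^+$, we obtain coefficient by coefficient in $1/v$
$$\sum_jc_jv^{-4-j}=\epsilon^3T_b(v)+O(\epsilon^4),\qquad T_b(v)=\sum_{j=1}^52^{j+2}j\int\frac{R_j(t)\,dt}{(v-t)^{j+3}}.$$
Here $R_j$ is evaluated with $a=b$ and $M=2\int_t^\infty b''^2$. The leading term of $T_b$ is $-48v^{-4}\int bb'^2$.

Fix $k$. Choose a bump $b_*$ with $\int b_*b_*'^2\ne0$ whose moments of order at most $k$ vanish. For instance, take a very narrow bump and cancel its moments by small multiples of fixed bumps supported elsewhere. Put $b=\sum_{i=0}^k\xi_ib_*(\cdot-t_i)$, with disjoint supports.

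Different bumps interact only through the term $6Ma$ in $R_2$. By the moment conditions, these interactions do not contribute to the first $k+1$ coefficients. Hence
$$T_b(v)=\sum_i\xi_i^3\,T_{b_*}(v-t_i)+O(v^{-5-k}).$$
The coefficient of $v^{-4-j}$ in $T_{b_*}(v-t_i)$ is a polynomial of exact degree $j$ in $t_i$. By the Vandermonde determinant, the first $k+1$ coefficients of $T_b$ are an invertible linear function of $(\xi_0^3,\dots,\xi_k^3)$.

So, as $\epsilon\to0$, the map $\xi\mapsto\epsilon^{-3}(c_0,\dots,c_k)$ converges uniformly on the unit ball to a homeomorphism of $\mathbb R^{k+1}$ that fixes the origin. By Brouwer degree, for small $\epsilon$ its image contains a point $(0,\dots,0,\eta)$ with $\eta\ne0$. The corresponding solution has exactly the exponents $-4-k$ and $-2-k$. This completes the proof of the theorem. ∎

## 5. Conclusion

The exponents $-4$ and $-2$ observed in [5] hold for an open dense set of dispersive data of any size. By tuning the data one can obtain any faster integer rate. No choice of nontrivial compactly supported data removes the tail, or makes it decay faster than every power.

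The formulae (15) and (16) also answer the question about back reaction raised in [5]. The metric affects the $u^{-4}$ term only by changing the radiation field on $\mathscr I^+$. It first acts as a source one order later, through $\int M\psi_1\,dt$. For small data, (15) gives $w-1\approx-8\,r^2u^{-4}\int a\dot a^2dt$, which is the flat-space amplitude predicted in [3].

Our proof uses spherical symmetry, the magnetic ansatz and the exact vanishing of the data at large $r$. It makes no statement about solutions that collapse or approach a soliton.

## Appendix

**The recursion to third order.** Suppose that $\psi_0$ and $a=\psi_1$ are of first order and $M$ is of second order, and that all $\psi_j$ vanish at one time. Order refers either to the classes $\mathcal O_p$ or to powers of $\epsilon$. The coefficient of $r^{-j-2}$ in (1) is
$$2(j+1)\dot\psi_{j+1}+(j+2)(j-1)\psi_j=[3\varphi^2+\varphi^3]_j-\Gamma_j,$$
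where $[\,\cdot\,]_j$ is the coefficient of $r^{-j}$ and
$$\sum_j\Gamma_jr^{-j-2}=((W-1)q)_r-(E-1)\frac{wG}{r^2}.$$
Integrating successively shows that the $\psi_j$ with $j\ge2$ are of second order. The only second-order terms on the right for $j\ge1$ are then $6a\dot a$, for $j=1$, and $3a^2$, for $j=2$. Hence $\chi_2=\psi_2-\frac34a^2$ and $\chi_j=\psi_j$, $j\ge3$, are of third order.

Modulo third order, (9) and (2) give $\psi_0=\dot a-\frac32\dot a^2$ and
$$E-1=-\frac{a^2}{2r^4},\qquad W-1=-\frac{2M}{r}+\frac{4\dot a^2}{r^2}+\frac{4a\dot a}{r^3}+\frac{3a^2}{2r^4}.$$
Modulo fourth order, the nonzero $\Gamma_j$ are therefore
$$\Gamma_2=-6Ma,\qquad \Gamma_3=16a\dot a^2,\qquad \Gamma_4=21a^2\dot a,\qquad \Gamma_5=10a^3.$$
To the same order we obtain, for $j\ge1$,
$$2(j+1)\dot\chi_{j+1}+(j+2)(j-1)\chi_j=R_j,\tag{A1}$$
where the term with $\chi_1$ is absent, $R_j=0$ for $j\ge6$, and
$$R_1=-6a\dot a^2,\qquad R_2=\tfrac{15}2a^2\dot a+6Ma,\qquad R_3=\tfrac{11}2a^3-16a\dot a^2,$$
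$$R_4=-21a^2\dot a,\qquad R_5=-10a^3.$$

In section 4.2, $\chi_j\in\mathcal O_4$ for large $j$, and hence by (A1) for all $j\ge6$. The cases $j=5,4,3$ then give, modulo $\mathcal O_4$,
$$\chi_5=-\tfrac5{14}a^3,\qquad \chi_4=-\tfrac47a^2\dot a,\qquad \chi_3=\tfrac{11}{20}a^3+\tfrac8{35}(2a^2\ddot a-3a\dot a^2).$$
The case $j=1$ gives $\chi_2=\frac32\int_t^0a\dot a^2dt$. Substituting these into the case $j=2$ gives (18).

**Lemma 4.** *Let $a$ be smooth on $[0,s_0]$ and vanish to infinite order at $0$. Put $A(s)=\max_{[0,s]}|a|$ and $J(s)=\int_0^sa''^2$. It is impossible that $A(s)>0$ for all $s>0$ and that*
$$2a^2a'''-2aa'a''=3a'^3-\frac{35}4aJ+\mathcal E,\qquad |\mathcal E|\le C\Big(A\int_0^sa'^2+A^2|a'|+A^{7/2}\Big).\tag{A2}$$

*Proof.* The hypotheses are invariant under $a\to-a$. We use the elementary bounds $a'^2\le sJ$ and $A^2\le s^3J$. Where $a\ne0$, the left side of (A2) equals $2a^3(a''/a)'$.

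We first show that $|a|=A$ near $0$. Otherwise there are arbitrarily small $s_*$ at which, after a change of sign, $a=A=:A_*$, $a'=0$ and $a''\le0$. Put $J_*=J(s_*)$ and $L=(A_*^2/J_*)^{1/3}\le s_*$.

Follow $a$ beyond $s_*$, within $[s_*,5s_*]$, as long as it is positive, nonincreasing and concave. There $A=A_*$ and $\int_{s_*}^sa'^2\le A_*|a'|$. By Young's inequality, $|\mathcal E|\le|a'|^3+Cs_*^2A_*J_*$. Hence
$$2a^3(a''/a)'\le-2|a'|^3-\tfrac{35}4aJ_*+Cs_*^2A_*J_*.\tag{A3}$$
For small $s_*$, and while $a\ge A_*/2$, this gives $(a''/a)'\le-4/L^3$. So concavity persists, and
$$a\le A_*\Big(1-\frac{(s-s_*)^3}{3L^3}\Big).$$
Thus $a$ reaches $A_*/2$ before $s_*+2L$. By concavity $|a'|\ge A_*/(4L)$ at that point, that is, $|a'|^3\ge A_*J_*/64$.

From then on the right side of (A3) is at most $-|a'|^3$. So $a$ stays concave and reaches zero before $s_*+4L$. At that zero the left side of (A2) vanishes and the right side is negative, a contradiction.

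We may therefore assume that $a=A>0$ and $a'\ge0$ for small $s>0$. Then $|\mathcal E|\le Cs^2aJ$. By the Landau-Kolmogorov inequality, $a'$ and $a''$ are $O(a^{1-\eta})$ for every $\eta>0$. In particular $a'^3/a\to0$ as $s\to0$. Integrating
$$\Big(\frac{a'^3}{a}\Big)'=\frac{3a'^2a''}{a}-\frac{a'^4}{a^2}\le\frac94a''^2$$
gives $aJ\ge\frac49a'^3$. For small $s$ we have $\frac{35}4-Cs^2\ge\frac{135}{16}$, so (A2) yields
$$2a^2a'''-2aa'a''\le-\tfrac34a'^3.$$
This says that $Y=a^{1/2}a''-\frac34a^{-1/2}a'^2$ is nonincreasing. Since $Y\to0$ as $s\to0$, we have $Y\le0$.

But $(a^{1/4})''=\frac14a^{-5/4}Y$. So $a^{1/4}$ is concave, and $a\ge cs^4$ for some $c>0$. This contradicts the vanishing of $a$ to infinite order. ∎
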